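\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[One linear relation in a Godbillon-Vey sequence]
{A short proof of the reduction theorem for foliations with a
Godbillon-Vey sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal F$ be a singular foliation of codimension one on a compact
complex manifold, endowed with a meromorphic Godbillon-Vey sequence.
A theorem of Cerveau, Lins-Neto, Loray, Pereira and Touzet says that
$\mathcal F$ either comes from an algebraic manifold attached to the
sequence, or is transversely projective. We prove it by differentiating
one linear relation between $1$-forms and comparing coefficients.
The argument involves no Lie algebra, and gives the transverse structure
by an explicit formula.
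\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Let $M$ be a compact connected complex manifold and $\mathcal M(M)$ its
field of meromorphic functions. Consider a singular holomorphic foliation
$\mathcal F$ of codimension one on $M$. Meromorphic $1$-forms
$\omega_0,\omega_1,\ldots$ on $M$ make up a {\it Godbillon-Vey sequence}
for $\mathcal F$ when $\omega_0$ defines $\mathcal F$ and
$$\Omega=dz+\sum_{k\ge0}\frac{z^k}{k!}\,\omega_k$$
satisfies $\Omega\wedge d\Omega=0$ as a formal series in $z$.
A {\it projective triple} for $\mathcal F$ consists of meromorphic
$1$-forms $(\alpha_0,\alpha_1,\alpha_2)$ on $M$ such that $\alpha_0$
defines $\mathcal F$ and
\begin{equation}\label{E:triple}
d\alpha_0=\alpha_0\wedge\alpha_1,\qquad
d\alpha_1=\alpha_0\wedge\alpha_2,\qquad
d\alpha_2=\alpha_1\wedge\alpha_2.
\end{equation}
The foliation is {\it transversely projective} if it has such a triple,
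and {\it transversely affine} if it has one with $\alpha_2=0$.

Fix a Godbillon-Vey sequence $(\omega_k)$. Define the integer $n\ge1$ and
the $n$-form $\Theta$ by
$$\Theta=\omega_0\wedge\cdots\wedge\omega_{n-1}\neq0,\qquad
\Theta\wedge\omega_n=0,$$
and consider the field of first integrals
$$K=\{f\in\mathcal M(M)\ ;\ df\wedge\Theta=0\}.$$
Like every field between $\mathbb C$ and $\mathcal M(M)$, it can be written
$K=\pi^*\mathcal M(N)$ for a dominant meromorphic map
$\pi:M\dashrightarrow N$ to an algebraic manifold (see \cite{Siegel,Ueno}).
The purpose of this note is to give a short proof of the main result of
Cerveau, Lins-Neto, Loray, Pereira and Touzet in \cite{GV}.

\begin{thm}[{\cite[Theorem 1.1]{GV}}]\label{T:Main}
Let $(\omega_k)$ be a meromorphic Godbillon-Vey sequence for a singular
codimension one foliation $\mathcal F$ on a compact connected complex
manifold $M$, and let $\pi:M\dashrightarrow N$ be the associated map.
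At least one of the following holds:
\begin{itemize}
\item $\mathcal F=\pi^*\underline{\mathcal F}$ for a foliation
$\underline{\mathcal F}$ on $N$,
\item $\mathcal F$ is transversely projective.
\end{itemize}
\end{thm}

The same argument yields two other statements of \cite{GV}, namely
Corollary 1.2 and Theorem 1.3 there.

\begin{cor}\label{C:Field}
If some meromorphic vector field on $M$ is generically transverse to a
codimension one foliation $\mathcal F$, then $\mathcal F$ is a pull-back
from the algebraic reduction of $M$, or is transversely projective.
\end{cor}

\begin{cor}\label{C:GV=0}
If $\mathcal F$ has a Godbillon-Vey sequence with
$\omega_0\wedge\omega_1\wedge\omega_2=0$, then $\mathcal F$ is a meromorphic
pull-back from an algebraic surface, or is transversely affine.
\end{cor}

The same authors had first proved Corollary \ref{C:Field} for
pseudo-parallelizable manifolds in \cite{Reduction}. Their proof of
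Theorem \ref{T:Main}, the only one known to us, extends the method of that
paper. They build the Lie algebra of transverse vector fields of the
foliation defined by $\Theta$, and apply Tits' classification of codimension
one subalgebras \cite{Tits} to the part tangent to the fibres of $\pi$.
This provides a new Godbillon-Vey sequence, which the Jacobi identity shows
to be short in each of Tits' three cases. A separate extension argument
constructs $\underline{\mathcal F}$. Transverse vector fields and Tits'
result are also among the tools of the recent work of Barbosa and Pereira
\cite{BarbosaPereira} on a related alternative.

None of these steps is needed here. We keep the given sequence, and take the
first $\omega_r$ which is a linear combination of the preceding forms
{\it and of differentials of elements of $K$}. We differentiate this relation
once. The resulting identity forces $r\le3$. It shows that $\omega_0$ itself
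comes from $N$ when $r=0$, and it displays a projective triple when
$r=1,2,3$.

Several ingredients have earlier sources. The observation that
differentiation puts the coefficients of a linear relation in $K$ is used
in \cite[Section 3]{GV}, for the relation among $\omega_0,\ldots,\omega_n$.
The coefficient $r(r-3)/2$ which bounds $r$ is the dual form of Lie's
classical bracket argument for vector fields on the line, and the treatment
of such questions by structure equations goes back to \'E.~Cartan
\cite{Cartan} (see also \cite{vanEst}). Finally, Loray, Pereira and Touzet
\cite[Section 3]{LPT} differentiate relations $\omega_k=g\,df$, $k=1,2,3$,
in order to extend a transverse structure which is assumed to exist on the
fibres of a fibration. Our proof does not rely on any result of these works.

\section{Background and notation}\label{S:Background}

In this section, the connected complex manifold $M$ need not be compact.
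All forms and functions are meromorphic on $M$, and linear combinations have
coefficients in $\mathcal M(M)$.

\subsection{The Godbillon-Vey relations \cite{Godbillon,GV}}

Write $\Omega=dz+\omega$ and let $d_M$ be the differential along $M$. Then
$$\Omega\wedge d\Omega
=dz\wedge(d_M\omega-\omega\wedge\partial_z\omega)+\omega\wedge d_M\omega,$$
which is zero exactly when $d_M\omega=\omega\wedge\partial_z\omega$.
By Leibniz' rule, this means
\begin{equation}\label{E:GV}
d\omega_k=\sum_{l=0}^k\binom kl\,\omega_l\wedge\omega_{k+1-l}
\qquad(k\ge0).
\end{equation}
Thus $d\omega_0=\omega_0\wedge\omega_1$ and, for $k\ge1$,
\begin{equation}\label{E:GVbis}
d\omega_k=\omega_0\wedge\omega_{k+1}+(k-1)\,\omega_1\wedge\omega_k+Q_k,
\end{equation}
where
$$Q_k=\sum_{l=2}^{k-1}\binom kl\,\omega_l\wedge\omega_{k+1-l}.$$
Only $\omega_2,\ldots,\omega_{k-1}$ occur in $Q_k$, and $Q_1=Q_2=Q_3=0$.

\subsection{The first linear relation}\label{S:Relation}

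Call $1$-forms $\beta_1,\ldots,\beta_p$ {\it independent} if their wedge
product is not identically zero. In that case, any $1$-form $\beta$ with
$\beta\wedge\beta_1\wedge\cdots\wedge\beta_p=0$ is a linear combination of
the $\beta_j$. Indeed, Cramer's rule gives meromorphic coefficients in each
chart, and they glue because they are unique.

Choose $f_1,\ldots,f_q\in K$ with independent differentials and $q\ge0$
maximal. Let $W$ be the span of $df_1,\ldots,df_q$. By maximality,
\begin{equation}\label{E:dK}
df\in W\quad\text{for every } f\in K.
\end{equation}
Let $r\ge0$ be the least integer such that
$$\omega_0\wedge\cdots\wedge\omega_r\wedge df_1\wedge\cdots\wedge df_q=0.$$
Clearly $r\le n$. The forms
\begin{equation}\label{E:basis}
\omega_0,\ldots,\omega_{r-1},df_1,\ldots,df_q
\end{equation}
are independent. They lie in the span of $\omega_0,\ldots,\omega_{n-1}$,
so that in fact $r+q\le n$. The relation we shall study is
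\begin{equation}\label{E:relation}
\omega_r=\sum_{k=0}^{r-1}a_k\,\omega_k+\eta,\qquad
\eta=\sum_{i=1}^q b_i\,df_i,
\end{equation}
with $a_k,b_i\in\mathcal M(M)$.

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We establish the following sharper statement, in which compactness plays
no role.

\begin{thm}\label{T:Precise}
Let $(\omega_k)$ be a Godbillon-Vey sequence for a foliation $\mathcal F$ on
a connected complex manifold. With the notation of (\ref{E:relation}), we
have $r\le3$. If $r=0$, then $\omega_0=\sum b_i\,df_i$ with all $b_i$ and
$f_i$ in $K$. Otherwise, $\mathcal F$ has the projective triple
\begin{itemize}
\item $(\omega_0,\ \omega_1-a_0\omega_0,\ 0)$ if $r=1$,
\item $(\omega_0,\ \omega_1-a_1\omega_0,\ 0)$ if $r=2$,
\item $(\omega_0,\ \omega_1,\ \omega_2-\frac12a_1\omega_0)$ if $r=3$.
\end{itemize}
\end{thm}

Everything will be read from the differential of (\ref{E:relation}):
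\begin{equation}\label{E:D}
d\omega_r-\sum_{k=0}^{r-1}a_k\,d\omega_k
=\sum_{k=0}^{r-1}da_k\wedge\omega_k+\sum_{i=1}^q db_i\wedge df_i.
\end{equation}

\begin{lem}\label{L:K}
The functions $a_1,\ldots,a_{r-1}$ and $b_1,\ldots,b_q$ belong to $K$.
\end{lem}

\begin{proof}
Let $v$ be a tangent vector at a generic point, killed by
$\omega_0,\ldots,\omega_{n-1}$. It is then killed by $\omega_n$ and by the
$df_i$. For $k\le n$, formula (\ref{E:GV}) gives
$i_v\,d\omega_k=-\omega_{k+1}(v)\,\omega_0$, and this is zero if $k<n$.
Since $r\le n$, contracting (\ref{E:D}) with $v$ leaves
$$-\omega_{r+1}(v)\,\omega_0
=\sum_{k=0}^{r-1}da_k(v)\,\omega_k+\sum_{i=1}^q db_i(v)\,df_i.$$
If $r=0$, the left side vanishes, because $n\ge1$. If $r\ge1$, it is a
multiple of the first of the independent forms (\ref{E:basis}). In both
cases, $da_k(v)=0$ for $k\ge1$ and $db_i(v)=0$ for all $i$. As this holds for
every such $v$, these differentials have zero wedge product with $\Theta$.
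\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Precise}]
The lemma settles the case $r=0$, so assume $r\ge1$. Write $\equiv$ between
two forms having the same wedge product with $\omega_0$. By (\ref{E:GVbis}),
$$d\omega_0\equiv0,\qquad
d\omega_k\equiv(k-1)\,\omega_1\wedge\omega_k+Q_k\quad(k\ge1).$$
Insert this into (\ref{E:D}), and replace $\omega_r$ by its value
(\ref{E:relation}) in the term $(r-1)\,\omega_1\wedge\omega_r$. The result is
$A\equiv B+d\eta$, where
\begin{align*}
A&=Q_r+\sum_{k=1}^{r-1}a_k\bigl((r-k)\,\omega_1\wedge\omega_k-Q_k\bigr),\\
B&=(r-1)\,\eta\wedge\omega_1+\sum_{k=1}^{r-1}da_k\wedge\omega_k.
\end{align*}
By Lemma \ref{L:K} and (\ref{E:dK}), the forms $da_1,\ldots,da_{r-1}$ and
$db_i$ lie in $W$. Hence $A$, $B$ and $d\eta$ are respectively combinations
of products
$$\omega_k\wedge\omega_l,\qquad df_i\wedge\omega_k,\qquad df_i\wedge df_j,
\qquad\text{with }1\le k,l\le r-1.$$
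The independence of the forms (\ref{E:basis}) therefore implies
$$A=0,\qquad B=0,\qquad d\eta=0.$$

Suppose $r\ge4$. The product $\omega_2\wedge\omega_{r-1}$, whose indices add
up to $r+1$, occurs in $A$ only through $Q_r$. Its coefficient is
$$\binom r2-\binom r{r-1}=\frac{r(r-3)}2\neq0,$$
contradicting $A=0$. So $r\le3$.

\medskip
\noindent{\bf Case $r=1$.} The form $\eta=\omega_1-a_0\omega_0$ is closed,
and $d\omega_0=\omega_0\wedge\eta$.

\medskip
\noindent{\bf Case $r=2$.} From $B=0$ we get $\eta=-da_1$. Therefore
$$d\omega_1=\omega_0\wedge\omega_2=\omega_0\wedge(a_1\omega_1-da_1)
=d(a_1\omega_0).$$
Thus $\omega_1-a_1\omega_0$ is closed, and
$d\omega_0=\omega_0\wedge(\omega_1-a_1\omega_0)$.

\medskip
\noindent{\bf Case $r=3$.} Here $A=a_2\,\omega_1\wedge\omega_2$, so $a_2=0$,
and $B=0$ gives $\eta=-\frac12da_1$. Therefore
$$d\omega_2=\omega_0\wedge\bigl(a_1\omega_1-\tfrac12da_1\bigr)
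+\omega_1\wedge\omega_2.$$
Put $\theta=\omega_2-\frac12a_1\omega_0$. Subtracting
$d(\frac12a_1\omega_0)=\frac12\,\omega_0\wedge(a_1\omega_1-da_1)$, we find
$$d\theta=\tfrac12a_1\,\omega_0\wedge\omega_1+\omega_1\wedge\omega_2
=\omega_1\wedge\theta.$$
Since $d\omega_0=\omega_0\wedge\omega_1$ and
$d\omega_1=\omega_0\wedge\theta$, the triple $(\omega_0,\omega_1,\theta)$
satisfies (\ref{E:triple}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
If $r\ge1$, Theorem \ref{T:Precise} gives a projective triple. If $r=0$, then
$\omega_0=\sum b_i\,df_i$ with $b_i,f_i\in K=\pi^*\mathcal M(N)$. Hence
$\omega_0=\pi^*\underline\omega$ for a non-zero meromorphic $1$-form
$\underline\omega$ on $N$. Being dominant, $\pi$ is a submersion at a generic
point, so $\omega_0\wedge d\omega_0=0$ implies
$\underline\omega\wedge d\underline\omega=0$. The foliation
$\underline{\mathcal F}$ defined by $\underline\omega$ satisfies
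$\mathcal F=\pi^*\underline{\mathcal F}$.
\end{proof}

\section{Proof of Corollaries \ref{C:Field} and \ref{C:GV=0}}

\begin{proof}[Proof of Corollary \ref{C:Field}]
Let $X$ be the vector field. Dividing each local equation of $\mathcal F$ by
its value on $X$, we obtain a global meromorphic equation $\omega_0$ with
$\omega_0(X)=1$. Contracting $\omega_0\wedge d\omega_0=0$ with $X$ gives
$d\omega_0=\omega_0\wedge L_X\omega_0$. Applying $L_X^k$ to this equality
shows, as usual, that the forms $\omega_k=L_X^k\omega_0$ satisfy
(\ref{E:GV}). Theorem \ref{T:Main} now applies, and $\pi$ factors through the
algebraic reduction because $K\subset\mathcal M(M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:GV=0}]
Since $\pi$ is generically a submersion, we have $q=\dim(N)$, and so
$r+\dim(N)\le n\le2$. If $r=1$ or $2$, the triple of Theorem \ref{T:Precise}
is affine. If $r=0$, then $\omega_0=\pi^*\underline\omega$ and $N$ is a
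surface or a curve. In the latter case $\omega_0$ is closed, and
$(\omega_0,0,0)$ is an affine triple.
\end{proof}

\section{An example}\label{S:Example}

The value $r=3$ does occur, with a non-constant coefficient $a_1$. We start
from a manifold considered in \cite[Section 2.2]{GV}, the quotient
$S=\Gamma\backslash SL(2,\mathbb C)$ by a cocompact lattice. Its meromorphic
functions are constant \cite{HM}, and it has a basis
$(\alpha_0,\alpha_1,\alpha_2)$ of left-invariant $1$-forms satisfying
(\ref{E:triple}). Let $(X_0,X_1,X_2)$ be the dual basis.

Take $M=S\times\mathbb CP(1)$, with coordinate $t$ on the second factor, so
that $\mathcal M(M)=\mathbb C(t)$. Let $\mathcal F$ be defined by $\alpha_0$.
The Lie derivatives of $\alpha_0$ along $X_0+tX_2$ form a Godbillon-Vey
sequence beginning with
$$\omega_0=\alpha_0,\qquad\omega_1=\alpha_1,\qquad
\omega_2=\alpha_2-t\alpha_0,\qquad\omega_3=-2t\,\omega_1+dt.$$
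Here $n=4$, $K=\mathbb C(t)$, $r=3$ and $a_1=-2t$. Theorem \ref{T:Precise}
replaces $\omega_2$ by $\omega_2+t\omega_0=\alpha_2$, and so recovers the
invariant triple.

This foliation is not transversely affine. Indeed, if $(g\alpha_0,\beta,0)$
were a projective triple, the closed form $\beta+dg/g$ would equal
$\alpha_1+h\alpha_0$ for some $h\in\mathbb C(t)$. But
$$d(\alpha_1+h\alpha_0)=\alpha_0\wedge(\alpha_2+h\alpha_1-dh)\neq0.$$

\end{document}
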